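# Ergodicity of self-similar cellular automata under neighborhood-dependent noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study additive cellular automata in one dimension, including the self-similar rules 60, 90, 102 and 150, with error probabilities that depend on the local configuration. An earlier renormalization study found these rules to be linearly unstable under such errors. Proofs that the noisy system forgets its initial state have required noise of a special form.

We prove exponential ergodicity for weak noise in every strictly positive direction of the rule space. The result holds for every binary affine rule with at least two inputs and for noise of any finite range, and it needs no formula for the stationary distribution. Under any block projection, the renormalized rule therefore becomes trivial as the block size grows.

We also find the exact scaling function for the loss of fractal correlations. This second result covers all directions, including those in which some error probabilities vanish.

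## 1 Introduction

An elementary probabilistic cellular automaton (PCA) close to a deterministic rule is described by a table of eight error probabilities, one for each neighborhood. It is *ergodic* if every initial state converges to the same stationary distribution. Positive error probabilities do not imply ergodicity for general one-dimensional automata [1], and the question has been a long-standing one even for two states and two neighbors [2]. For additive rules, loss of correlations under uniform noise was studied by Lindgren [3], and ergodicity is known when

- the table is close enough to constant for a one-step Fourier (duality) criterion to apply [4];
- the error probability is positive and depends only on the output of the rule, by Marcovici, Sablik and Taati [5]; or
- the rates are positive and some Bernoulli product measure is stationary, by Marcovici and Taati [6], extending [5, 7].

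The last two conditions impose algebraic relations on the table. For a general table the stationary distribution is unknown and the dynamics is not monotone.

Edlund and Nilsson Jacobi [8], building on Israeli and Goldenfeld [9], approached general tables by renormalization. The non-trivial deterministic fixed points they identified are rules 60, 90 and 102, their $0\leftrightarrow1$ images, and rule 150. They linearized an approximate renormalization map at these points, found every admissible direction to be expanding, and concluded that noise destroys the large-scale structure. A linear instability, however, does not determine where the flow ends.

In this paper we determine the endpoint for the exact dynamics. For any fixed bound on the ratios between the error probabilities, all sufficiently weak noise makes these rules exponentially ergodic (Theorem 1). An example is rule 90 with error probability $\varepsilon$ on the neighborhood $000$ and $\varepsilon/100$ on the other seven. To our knowledge this is the first such result that covers every positive direction. We also compute the scale at which the fractal structure disappears (Theorem 2).

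## 2 Fourier analysis of noisy additive automata

After fixing notation, we show that every parity of cells quickly becomes almost unbiased. We then construct an approximate stationary distribution and bound the relative entropy that the noise removes.

### 2.1 Polynomial formulation

Cells take values in $\{0,1\}$ and are added modulo 2. An *affine rule* is a map
$$F(x)_i=\zeta+\sum_{j\in\mathcal N}x_{i+j},$$
where $\zeta\in\{0,1\}$ and $\mathcal N\subset\mathbb Z$ is finite. We always assume $|\mathcal N|\ge2$. All the rules named above have this form. We write $L$ for the linear part of $F$.

An *error table* is a family of probabilities $\varepsilon_u$, $u\in\{0,1\}^{2r+1}$. Its maximum is $\varepsilon>0$, its arithmetic mean is $\bar\varepsilon$, and $\varepsilon_i(x)$ is its value at $(x_{i-r},\dots,x_{i+r})$. With independent variables $\omega_t(i)$, uniform on $[0,1]$, the PCA is
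$$X_{t+1}(i)=F(X_t)_i+\mathbf 1\{\omega_{t+1}(i)<\varepsilon_i(X_t)\}.$$
Its transition operator is $Pf(x)=\mathbb E[f(X_1)\mid X_0=x]$. By passing to a moving frame and enlarging $r$, we may assume $\min\mathcal N=0$ and $\max\mathcal N=m\le r$.

Except in Theorem 2(b), we fix $\kappa\in(0,1]$ and assume
$$\kappa\varepsilon\le\varepsilon_u\le\varepsilon\qquad\text{for all }u.\tag{1}$$
Constants $C$ depend only on $\mathcal N$, $r$ and $\kappa$. We take $\varepsilon$ sufficiently small in terms of the same data, and put $\ell=\log(1/\varepsilon)$.

Identify a finite set $A\subset\mathbb Z$ with the Laurent polynomial $\sum_{i\in A}z^i$ over $\mathbb F_2$, so that $|A|$ is its number of terms. Put $\chi_A(x)=(-1)^{\sum_{i\in A}x_i}$ and $p=\sum_{j\in\mathcal N}z^j$. Then
$$\chi_A\circ L=\chi_{pA},\qquad p(z)^{2^j}=p(z^{2^j}).\tag{2}$$
The second identity expresses the self-similarity of the rule. Multiplication by $p$ is injective, so $L$ preserves the uniform product measure $\lambda$. All densities and norms $\|\cdot\|_q$ refer to $\lambda$.

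### 2.2 Loss of local memory

Let $d$ be the smallest positive element of $\mathcal N$. Fix a power of two $k_0>d$, and define $\alpha\in(0,1)$ by $k_0^{1+\alpha}=k_0+1$.

**Lemma 1.** *If $w$ is a power of $k_0$ and $B$ is a polynomial with constant term 1, then*
$$\sum_{s=0}^{w-1}|p^sB\bmod z^w|\ge w^{1+\alpha}.$$

*Proof.* We use induction, starting from $w=1$. For $0\le s_0<k_0$ write $p^{s_0}B=\sum_{0\le l<k_0}z^lB_{s_0,l}(z^{k_0})$. By (2), the sum for $(B,w)$ is the total of the sums for $(B_{s_0,l},w/k_0)$.

All $k_0$ polynomials $B_{s_0,0}$ have constant term 1. The coefficients of $z^d$ in $B$ and $pB$ differ, so one of $B_{0,d}$ and $B_{1,d}$ also has constant term 1. The total is therefore at least $(k_0+1)(w/k_0)^{1+\alpha}=w^{1+\alpha}$. ∎

The next lemma uses the fact that delaying an error by $2^j$ steps can reverse the sign of a parity. The two error histories then cancel. Each value of $j$ gives new cancellations, and together they outweigh the state dependence of the noise.

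**Lemma 2.** *Let $a=\alpha/8$ and $\tau=\lceil\varepsilon^{a-1}\rceil$. Then $\|P^t\chi_A\|_\infty\le\varepsilon^a$ for every nonempty finite $A$ and every $t\ge\tau$.*

*Proof.* Let $w$ be the largest power of $k_0$ not exceeding $\varepsilon^{-1/4}$. Put
$$K=2^{2r+1},\qquad M=\lceil2(K+1)/\kappa\rceil,\qquad h=2^{M+1}w.$$
Call $f=\chi_B\varphi$ an *edge function* if $0\in B\subset[0,w)$ and $\varphi$ depends on finitely many cells $\ge w$, with $|\varphi|\le1$. After a translation, $\chi_A$ is an edge function. The *mass* of a linear combination of edge functions is the sum of the absolute values of its coefficients.

Fix an edge function $f$ and set
$$G=\{(i,s):0\le i<w,\ 1\le s\le h,\ i\in p^{h-s}B\}.$$
Since $p^w\equiv1\bmod z^w$, this set is $w$-periodic in $s$. Lemma 1 gives $|G|\ge hw^\alpha$.

Call $(i,s)$ a *mark* if $\omega_s(i)<\varepsilon$, so that errors occur only at marks. Let $\Omega=[0,3rh)\times\{1,\dots,h\}$ and condition on the variables $\omega$ outside $\Omega$. Discard the event that $\Omega$ contains two or more marks, or a mark in one of the columns $[0,r]\cup[w,w+r)$. Its probability is at most $(3rh^2\varepsilon)^2+(2r+1)h\varepsilon\le Ch\varepsilon$.

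In the remaining cases, cells $<0$ do not influence cells $\ge0$. We regard $f(X_h)$ as a function of the initial state.

1. *There is no mark in $\Omega$, or one mark in a column $\ge w+r$.* The cells $\ge w$ evolve autonomously and there are no errors in $[0,w)$. Since $p^hB\equiv B\bmod z^w$, $f(X_h)$ is an edge function.
2. *There is one mark $(i,s)$, with $r<i<w$.* If $(i,s)\notin G$, the mark does not change $f(X_h)$. Otherwise it multiplies $f(X_h)$ by a sign determined by $2r+1$ cells at time $s-1$. These cells are affine functions of initial cells $\ge1$. Expanding the sign in characters gives a combination of edge functions of mass at most $K$.

Some contributions to case 1 cancel. Let $h_j=2^jw$ for $1\le j\le M$. For $(i,s)\in G$, consider the event that the only mark in $\Omega$ is $(i+dh_j,s)$ and that $\omega<\kappa\varepsilon$ there. By (1), this mark is an error in every configuration. These $M|G|$ events are disjoint and have equal probabilities, each at least $\kappa\varepsilon/2$.

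For fixed $j$, split $\{1,\dots,h\}$ into pairs $\{s,s+h_j\}$ and compare the two events with the same $i$. Let $\mathbf 1_y$ denote the configuration with a single 1 at $y$. By (2), on the cells $\ge0$ the two trajectories differ at time $s+h_j$ by
$$(L^{h_j}+1)\mathbf 1_{i+dh_j}=\sum_{l\in\mathcal N\setminus\{0\}}\mathbf 1_{i-(l-d)h_j}.$$
Only the term $\mathbf 1_i$ lies on those cells. Marks to the right of $\Omega$ never read a cell at which the trajectories differ. Hence $\varphi(X_h)$ is the same on both events, while $\chi_B(X_h)$ has opposite signs because $(i,s+h_j)\in G$. The two contributions cancel.

Thus $P^hf$ is a remainder of supremum norm at most $Ch\varepsilon$, plus a combination of edge functions of mass at most
$$1+K\varepsilon|G|-\tfrac12M\kappa\varepsilon|G|\le1-\varepsilon hw^\alpha .$$
Since $P$ does not increase the supremum norm, iteration gives
$$\|P^tf\|_\infty\le(1-\varepsilon hw^\alpha)^{\lfloor t/h\rfloor}+Cw^{-\alpha}.$$
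For $t\ge\tau$ this is at most $\exp(-\varepsilon^{-a}/C)+C\varepsilon^{2a}\le\varepsilon^a$. ∎

### 2.3 An approximate stationary distribution

As in [6], we split off a state-independent part of the noise. Put $\gamma=\kappa\varepsilon$, and let $N$ replace each cell by a fair bit, independently with probability $\gamma$. Let $P'$ be the perturbation of $F$ with table $(\varepsilon_u-\gamma/2)/(1-\gamma)\in[\gamma/2,\varepsilon]$. One step of the PCA can be realized as
$$X_t\xrightarrow{\;P'\;}Y_{t+1}\xrightarrow{\;N\;}X_{t+1}.$$
The chain $(Y_t)$ has transition operator $Q=NP'$. We fix the scales
$$T_1=\lceil48\ell/\gamma\rceil,\qquad T=4T_1,\qquad n=16\lceil\ell^2\rceil rT,\qquad k=\lceil\ell^8\rceil,$$
$$v=k^2\varepsilon^2n,\qquad q_0=\varepsilon^{-1}\ell^{-60},\qquad\theta=\varepsilon^{a/4}.$$
Then $n\asymp\ell^3/\varepsilon$ and $v\asymp\varepsilon\ell^{19}$, so
$$(vq)^2\le(vq)^{3/2}\le C\varepsilon q/\ell\qquad(q\le q_0).\tag{3}$$

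For $t\le T$ we use the shrinking windows $I_t=[-n_t,n_t]$, where $n_t=n-rt$. The adjoints $P'^*$ and $Q^*=P'^*N$ map densities on $I_t$ to densities on $I_{t+1}$. Let $\nu_t$ be the density on $I_t$ of $\lambda Q^k$, the uniform measure evolved for $k$ steps. Define
$$\Delta_t=Q^*\nu_t-\nu_{t+1},\qquad\eta_t=(\nu_t-1)^4.$$
The function $\Delta_t$ measures how far $\lambda Q^k$ is from being stationary.

We estimate these functions by majorants. Write $g\prec G$ if $|\hat g(A)|\le\hat G(A)$ for all $A$, where $g=\sum_A\hat g(A)\chi_A$. This relation respects sums, products and composition with $L$. For even $q$ it gives $\|g\|_q\le\|G\|_q$, which is the Hardy–Littlewood majorant principle. Put
$$S=3\varepsilon\sum_{|i|\le2n}\ \sum_{\emptyset\ne B\subset[-r,r]}\chi_{z^iB},\qquad S_j=S\circ L^j,\qquad W=S_0+\dots+S_k.$$

We have $P'\chi_A=\pm\chi_{pA}\prod_{i\in A}(1-2\varepsilon_i')$, where $\varepsilon_i'$ is the error probability of $P'$. Each factor has constant Fourier coefficient $\rho\in[1-2\varepsilon,1-\gamma]$, and its other coefficients have modulus at most $2\varepsilon$. Hence
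$$P'\chi_A\prec\rho^{|A|}\chi_{pA}\,e^S\qquad(A\subset[-2n,2n]).\tag{4}$$
The operator $N$ only shrinks Fourier coefficients. For functions of cells in this range, $g\prec G$ therefore implies
$$Qg\prec(G\circ L)e^S,\qquad(Q^*g)\circ L\prec Ge^S.\tag{5}$$
Suppressing the windows, $\nu=Q^{*k}1$ and $\Delta=Q^{*k}(Q^*1-1)$. Iterating (5) gives
$$(\nu_t-1)\circ L^k\prec e^{S_0+\dots+S_{k-1}}-1,\qquad\Delta_t\circ L^{k+1}\prec(e^{S_0}-1)e^{S_1+\dots+S_k}.\tag{6}$$

For $1\le j\le4$, say that $g$ has *order $j$* if $g\circ L^{k+1}\prec W^je^{5W}$. By (5) and (6), $\nu_t-1$ and $\Delta_t$ have order 1, while $\eta_t$ and $Q^*\eta_t$ have order 4.

**Lemma 3.** *Let $g$ be a function on $I_t$ of order $j$.*

*(a) For even $q\le1/v$, $\ \|g\|_q\le\|W^je^{5W}\|_q\le C(vq)^{j/2}$.*

*(b) For $T_1\le t\le T$ and every initial state, $\ \mathbb E\big[(1+|g(Y_t)|)\,\mathbf 1\{|g(Y_t)|>\theta\}\big]\le\varepsilon^2$.*

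*Proof.* (a) Fixing $B$ and $i\bmod(2r+1)$ splits $S/(3\varepsilon)$ into boundedly many sums of independent fair signs. Every $S_j$ has the same law as $S$. Hölder's inequality gives $\lambda(e^{uW})\le e^{Cu^2v}$ for all real $u$. Thus $\|W\|_q\le C\sqrt{vq}$ and $\|e^{5W}\|_q\le e^{Cvq}$ for all $q\ge1$, and Cauchy–Schwarz gives the claim.

(b) Let $q$ be a fixed even integer and $u=\varepsilon^{-a/3}$. By (5),
$$Q^{k+1}(g^q)\prec W^{jq}e^{(5q+1)W}\prec(jq)!\,u^{-q}e^{2uW}.$$
Assign the term $\chi_{p^lz^iB}$ of $W$ to the site $i$. Each site has at most $Ck$ terms, all supported within distance $r(k+1)$ of it. Expand $e^{2uW}$ over multisets of terms. A multiset of size $s$ has weight at most $(6u\varepsilon)^s$. Split each multiset into maximal chains in which consecutive sites are at most $4r\tau$ apart.

Evaluate the characters at $Y_{t-k-1}$ and condition on $X_{t-k-1-\tau}$. Different chains have disjoint backward light cones and are therefore independent. By Lemma 2, a chain with one term has mean of modulus at most $\varepsilon^a(1-\gamma)^{-Ck}\le2\varepsilon^a$. For longer chains we use the bound 1. The sum over multisets is at most the exponential of the sum over chains, so
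$$\mathbb E\,g(Y_t)^q\le(jq)!\,u^{-q}\exp\Big(Cuk\varepsilon n\Big[\varepsilon^a+\sum_{s\ge1}(Cuk\varepsilon\tau)^s\Big]\Big).$$
The exponent is at most $\varepsilon^{a/3}\ell^C$, which tends to zero. The expectation in (b) is thus at most $2\theta^{-q}\,\mathbb E\,g(Y_t)^q\le4(jq)!\,\varepsilon^{aq/12}$. Take $q>24/a$. ∎

Order 1 is too weak a bound for $\Delta_t$. The improvement comes from the irreversibility of the rule: a character of small support is not a function of the configuration $k+1$ steps later.

**Lemma 4.** *For even $q\le q_0$, $\ \|\Delta_t\|_q\le C\varepsilon q/\ell$.*

*Proof.* Since $\lambda(\Delta_t)=0$, the Fourier expansion of $\Delta_t\circ L^{k+1}$ contains only nonzero multiples of $p^{k+1}$. Let $\Theta$ be the part of $S_0+S_0W$ supported on such multiples. By (6),
$$\Delta_t\circ L^{k+1}\prec\Theta+W^3e^W.$$
The last term is bounded by Lemma 3(a) and (3).

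The *span* of a nonzero polynomial is its largest exponent minus its smallest. Spans add under multiplication, so a nonzero multiple of $p^{k+1}$ has span greater than $k$. In particular, $S_0$ contributes nothing to $\Theta$.

A term of $S_0W$ has index $z^iB+p^jz^{i'}B'$ with $j\le k$. If it contributes, then $p^j$ divides $B$, so $mj\le2r$. If the term with $i''\ne i'$ in place of $i'$ also contributes, then $p^{k+1}$ divides $p^jB'(z^{i'}+z^{i''})$, so $|i'-i''|\ge k-4r$. Hence $\Theta$ has at most $Cn^2/k$ terms, each with coefficient $9\varepsilon^2$.

Divide these terms into boundedly many classes by fixing $B$, $B'$, $j$ and the residues of $i,i'$ modulo $10r$. Within a class, the characters $\chi_{z^iB}$ have disjoint supports, as do the characters $\chi_{p^jz^{i'}B'}$. Each support meets at most one support from the other family. Two nontrivial characters are either equal or independent, so the distinct characters in the class are independent fair signs.

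Each class is therefore a quadratic polynomial in independent signs, with each monomial occurring at most twice. Bonami's inequality [10] states that such a polynomial satisfies $\|\cdot\|_q\le(q-1)\|\cdot\|_2$. It gives
$$\|\Theta\|_q\le Cq\,\varepsilon^2n/\sqrt k\le C\varepsilon q/\ell .\qquad∎$$

We need one further estimate, for the cells of $I_t$ that may enter the linear update of cells outside $I_{t+1}$. They lie in the set
$$\partial_t=I_t\setminus[-n_{t+1}+m,\ n_{t+1}],$$
which has $2r+m$ elements.

**Lemma 5.** *Let $\emptyset\ne H\subset\partial_t$. Then $P'^*(\chi_HN\nu_t)=U+U'$, where $|U'|\le\varepsilon$, the function $U^2$ has order 2, and $\|U^2\|_q\le C\varepsilon q$ for even $q\le q_0$.*

*Proof.* For $A\subset I_{t+1}$ put $A'=pA+H$. By (4) and (6), the coefficient of $P'^*(\chi_HN\nu_t)$ at $A$ has modulus at most
$$\rho^{|A|}\ \widehat{e^W}(p^kA').\tag{7}$$

We first bound $|A|$ from below. Suppose the left part $H_-$ of $H$ is nonempty, and that $A$ misses an interval $[y,y+m-1]\subset I_{t+1}$ lying to the left of all of $A'$. Restricting $pA=H+A'$ to sites $<y+m$ gives $p\,(A\cap(-\infty,y))=H_-$. This is impossible, since the left side is either empty or has a term at a site $\ge-n_{t+1}+m$.

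Likewise, if the right part $H_+$ is nonempty, a missed interval to the right of $A'$ gives $p\,(A\cap[y+m,\infty))=H_+$. Here the left side is either empty or has a term at a site $\le n_{t+1}$, which is again impossible. Consequently:

- if $A'=\emptyset$, then $|A|\ge n/m-1$;
- if $A'\subset[i-r,i+r]$ is nonempty, then $|A|\ge\operatorname{dist}(i,\partial_t)/m-C$.

At most one $A$ has $A'=\emptyset$, and we let $U'$ be its term. By (7), $|U'|\le Ce^{-\gamma n/m}\le\varepsilon$.

For the remaining part $U$, (7) gives $\chi_{p^kH}\,(U\circ L^{k+1})\prec e^W-1$. Squaring shows that $U^2$ has order 2. More precisely,
$$\chi_{p^kH}\,(U\circ L^{k+1})\prec W'+W^2e^W,$$
where $W'$ consists of the terms of $W$ whose index has the form $p^kA'$, each multiplied by $\rho^{|A|}$.

If $p^jz^iB=p^kA'$, then $z^iB=p^{k-j}A'$, and so $A'\subset[i-r,i+r]$. Thus $W'$ is the composition with $L^k$ of a sum of local characters, boundedly many for each $i$, with coefficients at most $C\varepsilon e^{-\gamma\operatorname{dist}(i,\partial_t)/m}$. The squares of these coefficients sum to at most $C\varepsilon$. Splitting into independent families as in Lemma 3(a), we obtain $\|U\|_{2q}\le C\sqrt{\varepsilon q}+Cvq$. Square this and use (3). ∎

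### 2.4 Entropy loss under noise

On a finite window $I$, let $\mu$ be a probability density and $\beta$ a positive function. The relative entropy of $\mu$ with respect to the normalized $\beta$ is
$$D(\mu|\beta)=\lambda\big(\mu\log(\mu/\beta)\big)+\log\lambda(\beta).$$
For $B\subset I$, let $\lambda_B$ average over the cells of $B$, and put $\operatorname{Ent}_B(g)=\lambda\big(g\log(g/\lambda_Bg)\big)$. Write $N_B$ for the noise $N$ acting on $B$ only. Convexity and Shearer's inequality give the standard contraction
$$\operatorname{Ent}_B(N_Bg)\le(1-\gamma)\operatorname{Ent}_B(g).\tag{8}$$
Contraction of this kind also underlies [6, 7]. The comparison argument of Holley and Stroock [11] extends it to a non-uniform reference.

**Lemma 6.** *Let $\frac12\le\beta\le2$, $\mu=f\beta$ and $\delta=D(\mu|\beta)-D(N\mu|N\beta)$. For any family of disjoint blocks $B\subset I$,*
$$\delta\ge\frac\gamma4\,D(\mu|\beta),\qquad\delta\ge\frac\gamma2\sum_B\operatorname{Ent}_B(Nf).$$

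*Proof.* Put $\psi(s,s')=s\log(s/s')-s+s'\ge0$. Direct minimization gives
$$D(\mu|\beta)=\min_{c>0}\lambda\big(\beta\,\psi(f,c)\big),\qquad\delta=\min_{\varphi>0}\sum_{y,x}\lambda(y)\beta(y)N(y,x)\,\psi\big(f(y),\varphi(x)\big).$$
Comparing both expressions with the case $\beta=1$ yields
$$D(\mu|\beta)\le2\operatorname{Ent}_I(f),\qquad2\delta\ge\operatorname{Ent}_I(f)-\operatorname{Ent}_I(Nf).$$
The first claim now follows from (8).

For the second, apply the noise one block at a time. If $g$ is the current function, block $B$ lowers $\operatorname{Ent}_I$ by $\operatorname{Ent}_B(g)-\operatorname{Ent}_B(N_Bg)\ge\gamma\operatorname{Ent}_B(g)$. This is at least $\gamma\operatorname{Ent}_B(Nf)$, because $\operatorname{Ent}_B$ is convex and invariant under flips of cells. ∎

## 3 Instability of self-similar automata

### 3.1 Overview of results

**Theorem 1.** *Let $F$ be an affine rule with at least two inputs, and fix $r$ and $\kappa\in(0,1]$. There are $\varepsilon_0>0$ and $C$ such that, for every error table satisfying (1) with $\varepsilon\le\varepsilon_0$, the PCA has a unique stationary distribution $\pi$. Moreover, for some $T\le C\varepsilon^{-1}\log(1/\varepsilon)$,*
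$$|P^tf(x)-\pi(f)|\le4\,|A|\,\|f\|_\infty\,2^{-t/T}$$
*for every initial state $x$, every $t\ge0$ and every function $f$ of the cells in a finite set $A$.*

The theorem has two direct consequences.

- *Stationary correlations decay exponentially in time and space.* Decay in time is immediate. If the supports of $f$ and $g$ are more than $2rt$ apart, then $P^t(fg)=P^tf\cdot P^tg$, which gives decay in space.
- *The renormalized rule becomes trivial.* Let $\Pi$ be any projection of a block of $R$ cells onto $\{0,1\}$. Each transition probability of the renormalized rule is an average of $P^R\Pi(x)$ over the states $x$ compatible with a coarse-grained neighborhood. Whatever weights are used, it lies within $4R\,2^{-R/T}$ of $\pi(\Pi)$. As $R\to\infty$ the rule ceases to depend on its input, as at the trivial fixed points of [8].

To locate the scale at which the fractal structure is lost, define
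$$\Gamma(s)=\mathbb E\,(-1)^{X_s(0)+(F^sX_0)_0},\qquad V_s=\sum_{j=0}^{s-1}|p^j|.$$
Here $V_s$ is the number of cells in the first $s$ rows of the fractal grown from one seed by $L$. When $s$ is a power of two, $\Gamma(s)$ is, up to sign, a correlation of just $|\mathcal N|+1$ cells. For rule 60 these are the corners of a Sierpinski triangle. Without noise, $\Gamma(s)=1$ at every scale.

**Theorem 2.** *Fix $F$ and $r$ as in Theorem 1. As $\varepsilon\to0$,*
$$\Gamma(s)-\exp(-2\bar\varepsilon V_s)\to0$$

*(a) uniformly in $s\ge0$ and in tables satisfying (1), if $X_0$ has law $\pi$;*

*(b) uniformly in $s\le1/(\varepsilon\ell)$ and in all tables, zero entries allowed, if $X_0$ has law $\lambda$.*

We prove Theorem 1 in three steps. The window $I_t$ first becomes almost uniform. Some blocks in it then become almost uniform even when all other cells are known. These blocks allow two initial states to be coupled. Throughout, $X_0$ is deterministic and all bounds are uniform in it.

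### 3.2 Relaxation inside a window

We track relative entropy with respect to an approximate solution, as in Yau's method [12]. Let $\beta_t$ be $\nu_t$ truncated to $[\frac12,2]$. Then $|\beta_t-\nu_t|\le\eta_t$, because $s-\frac12\le s^4$ for all $s$. Let $\mu_t$ be the density of $Y_t$ on $I_t$, and put $D_t=D(\mu_t|\beta_t)$. We always have $D_t\le Cn$.

Moment bounds under $\lambda$ can be transferred to the actual process. Suppose that $g$ has order $j\ge1$ and that $\|g\|_q\le sq$ for even $q\le q_0$, where $s\ge\varepsilon/\ell$. Then
$$\mathbb E|g(Y_t)|\le Cs\,(D_t+1)\qquad(T_1\le t\le T).\tag{9}$$
To see this, put $g_0=\min(|g|,\theta)$. Since $\theta\le sq_0$, we have $\|g_0\|_q\le2sq$ for all integers $q\ge1$. Hence $\lambda(\exp(g_0/(4es)))\le2$. The variational inequality for relative entropy gives $\mathbb E\,g_0(Y_t)\le4es(D_t+\log8)$, and Lemma 3(b) bounds the remainder.

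Let $\delta_t\ge0$ and $\delta_t'\ge0$ be the losses of relative entropy when first $N$ and then $P'^*$ are applied to the pair $(\mu_t,\beta_t)$. By definition,
$$D_{t+1}=D_t-\delta_t-\delta_t'+\mathbb E\log\frac{Q^*\beta_t}{\beta_{t+1}}(Y_{t+1})+\log\frac{\lambda(\beta_{t+1})}{\lambda(\beta_t)}.$$
The last term is $O(v^2)$ by Lemma 3(a). The logarithm inside the expectation is at most $2(|\Delta_t|+Q^*\eta_t+\eta_{t+1})$. By Lemma 4, Lemma 3(a) and (3), inequality (9) applies to each of these three functions with $s=C\varepsilon/\ell$. Therefore
$$D_{t+1}\le D_t-\delta_t-\delta_t'+C\frac\varepsilon\ell\,(D_{t+1}+1)\qquad(T_1\le t<T).\tag{10}$$

Lemma 6 gives $\delta_t\ge\gamma D_t/4$, so $D_{t+1}\le(1-\gamma/8)D_t+C\varepsilon/\ell$. Since $e^{-\gamma T_1/8}\le\varepsilon^6$, we conclude that
$$D_t\le C/\ell\qquad(2T_1\le t\le T).\tag{11}$$

### 3.3 Decoupling from the outside

Inequality (11) still allows the initial state to be remembered through correlations between the window and its complement. We now bound these correlations.

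Superscripts "in" and "out" denote restriction to the current window and its complement. Let
$$J_t=\mathcal I(Y_t^{\rm in};Y_t^{\rm out})\le Cn$$
be their mutual information. Apply Lemma 6 to $\beta_t$ and the conditional density of $Y_t^{\rm in}$ given $Y_t^{\rm out}$, and let $c_t$ be the expected entropy loss. The expected relative entropy before the noise acts is $D_t+J_t$. Hence
$$c_t\ge\frac\gamma4(D_t+J_t),\qquad\mathcal I(X_t^{\rm in};X_t^{\rm out})\le\mathcal I(X_t^{\rm in};Y_t^{\rm out})=J_t-c_t+\delta_t.\tag{12}$$

**Lemma 7.** $\displaystyle\sum_{3T_1\le t<T}c_t\le C\,T_1\varepsilon\ell .$

*Proof.* Let $2T_1\le t<T$, and let $\sigma$ be the restriction of $X_t$ to $\partial_t$. The configuration $Y_{t+1}^{\rm out}$ is determined by $X_t^{\rm out}$, $\sigma$, the errors at the $4r$ sites with $n_{t+1}<|i|\le n_t+r$, and independent randomness. Those $4r$ errors have entropy at most $C\varepsilon\ell$. The chain rule and data processing give
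$$J_{t+1}\le\mathcal I(X_t^{\rm in};X_t^{\rm out})+\mathcal I(Y_{t+1}^{\rm in};\sigma)+C\varepsilon\ell.\tag{13}$$

Let $\mu(\sigma|y)$ be the conditional law of $\sigma$ given $Y_{t+1}^{\rm in}=y$. Let $b(\sigma|y)$ be the same conditional law when $X_t^{\rm in}$ has density proportional to $N\beta_t$. The Fourier coefficients of the latter are
$$b_H(y)=\sum_\sigma b(\sigma|y)\chi_H(\sigma)=\frac{P'^*(\chi_HN\beta_t)}{Q^*\beta_t}(y).$$
The chain rule gives $\mathbb E\log(\mu/b)\le\delta_t'$. By Jensen's inequality and Parseval's identity,
$$\mathcal I(Y_{t+1}^{\rm in};\sigma)\le\mathbb E\log\big(2^{|\partial_t|}\mu\big)=2\,\mathbb E\log\frac\mu b+\mathbb E\log\frac{2^{|\partial_t|}b^2}{\mu}\le2\delta_t'+\sum_{H\ne\emptyset}\mathbb E\,b_H^2.$$

By Lemma 3(b), outside an event of probability $3\varepsilon^2$ the quantities $|\nu_{t+1}-1|$, $|\Delta_t|$ and $Q^*\eta_t$ are all at most $\theta$ at $Y_{t+1}$. In that case $Q^*\beta_t\ge\frac12$, and Lemma 5 gives $b_H^2\le C(U^2+\varepsilon^2+Q^*\eta_t)$. On the exceptional event we use $|b_H|\le1$. Inequalities (9) and (11) now give $\mathbb E\,b_H^2\le C\varepsilon$.

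Combining this with (12) and (13), we obtain
$$J_{t+1}\le J_t-c_t+\delta_t+2\delta_t'+C\varepsilon\ell.$$
Add twice (10) and put $\Phi_t=J_t+2D_t$. Then
$$\Phi_{t+1}\le\Phi_t-c_t+C\varepsilon\ell,\qquad c_t\ge\gamma\Phi_t/8.$$
Iterating from $2T_1$ to $3T_1$ gives $\Phi_{3T_1}\le C\ell$. Summing the first inequality over $3T_1\le t<T$ proves the lemma. ∎

### 3.4 Ergodicity

*Proof of Theorem 1.* Let $x$ and $x'$ differ only in $[0,rT)$. By Lemma 7, there is a time $t\in[3T_1,T)$ at which $c_t\le C\varepsilon\ell$ for both initial states. For either of them, write the conditional density of $Y_t^{\rm in}$ given $Y_t^{\rm out}$ as $f\beta_t$.

Each of the intervals $[-n/2,-n/4)$ and $[n/4,n/2)$ contains $2\lceil\ell^2\rceil$ disjoint blocks of length $2rT$. By Lemma 6, the sum of $\mathbb E\operatorname{Ent}_B(Nf)$ over these blocks is at most $C\ell$. We can therefore choose blocks $B_-$ and $B_+$, one in each interval, such that
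$$\mathbb E\operatorname{Ent}_{B_\pm}(Nf)\le C/\ell$$
for both initial states.

Given $Y_t^{\rm out}$, the configuration $X_t^{\rm in}$ has density $N(f\beta_t)$ and is independent of $X_t^{\rm out}$. Since $\lambda(f)\le2$, Pinsker's inequality gives
$$\big\|(1-\lambda_B)N(f\beta_t)\big\|_1\le2\lambda\big(f|\beta_t-1|\big)+2\sqrt{\operatorname{Ent}_B(Nf)}.$$
The first term has expectation at most $4\,\mathbb E|\nu_t(Y_t)-1|\le C\theta$, by Lemma 3(b). Replacing the cells of $B_-\cup B_+$ by fresh fair bits thus changes the law of the entire configuration $X_t$ by $O(\ell^{-1/2})$ in total variation.

After this replacement, the configuration consists of three independent parts, because both blocks have length at least $2rt$:

- The two blocks are uniform.
- The interval between them is within $O(\ell^{-1/2})$ of uniform, by (11), Pinsker's inequality and $\|\beta_t-1\|_1\le C\sqrt v$.
- The cells beyond the blocks have the same law for $x$ and $x'$, since they lie outside the light cone of $[0,rT)$.

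The two laws of $X_t$ are therefore within $C\ell^{-1/2}\le\frac16$ in total variation. The same bound holds at the later time $T$.

We finish with a Dobrushin-type finite-size argument, as in [13]. At time $T$ the two laws agree outside $[-rT,2rT)$. Sample that exterior first, and then couple the interiors optimally. The coupled configurations always agree outside $[-rT,2rT)$, and they agree everywhere with probability at least $\frac56$.

For a local function $g$, let $\operatorname{osc}_j(g)$ be its largest change under modifications of the cells in $[jrT,(j+1)rT)$. The coupling and its translates give
$$\operatorname{osc}_j(P^Tg)\le\frac16\sum_{|j'-j|\le1}\operatorname{osc}_{j'}(g).$$
Thus $P^T$ at least halves $\sum_j\operatorname{osc}_j$. If $g$ depends on the cells in $A$, this sum is initially at most $2|A|\,\|g\|_\infty$. It bounds $\sup g-\inf g$, a quantity that $P$ does not increase. Hence, for all $s\ge0$,
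$$\sup P^sg-\inf P^sg\le4|A|\,\|g\|_\infty\,2^{-s/T}.$$
A stationary distribution $\pi$ exists by compactness, and $\pi(g)=\pi(P^sg)$ lies between this infimum and supremum. This proves both uniqueness and the stated bound. ∎

### 3.5 The crossover scale

*Proof of Theorem 2.* Let $b_*$ be the supremum of $|\mathbb E\chi_A(X_t)|$ over nonempty $A$ and $t\le s$. In case (a), stationarity and Lemma 2 give $b_*\le\varepsilon^a$.

In case (b), let $i=\min A$. Suppose there is no mark in the columns $[i,i+r]$ up to time $t$. Then flipping the fair bit $X_0(i)$ flips $X_t(i)$ and changes no cell to its right. Hence $b_*\le(r+1)\varepsilon s\le C/\ell$. In both cases $b_*\to0$.

The exponent in the definition of $\Gamma(s)$ is the parity of the errors at the points $(i,t)$ with $1\le t\le s$ and $i\in A_t:=p^{s-t}$. Given the past, the sign contributed by row $t$ has mean $\prod_{i\in A_t}(1-2\varepsilon_i(X_{t-1}))$. This differs from $e^{-2\bar\varepsilon|A_t|}$ by at most
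$$2\Big|\sum_{i\in A_t}\big(\varepsilon_i(X_{t-1})-\bar\varepsilon\big)\Big|+C\varepsilon^2|A_t|.$$
Expanding in characters shows that the sum has second moment at most $C\varepsilon^2(|A_t|+b_*|A_t|^2)$.

Fix $K>0$, and let $s_*$ be the largest integer with $\varepsilon V_{s_*}\le K$. Lemma 1 gives $V_s\ge s^{1+\alpha}/C$, so $\varepsilon s_*\to0$. Since $|p^s|\le ms+1$, it follows that $\varepsilon V_{s_*}\to K$.

Working backward in time, replace the signs of the last $\min(s,s_*)$ rows by the constants $e^{-2\bar\varepsilon|A_t|}$. By Cauchy–Schwarz, this changes the expectation by at most
$$C\big(\sqrt{K\varepsilon s_*}+K\sqrt{b_*}+K\varepsilon\big)=o(1).$$
This proves the claim for $s\le s_*$. For $s>s_*$, both $|\Gamma(s)|$ and $e^{-2\bar\varepsilon V_s}$ are at most $e^{-2\bar\varepsilon V_{s_*}}+o(1)$. Since $\bar\varepsilon\ge2^{-2r-1}\varepsilon$, this is at most $\exp(-4^{-r}K)+o(1)$. Let $K\to\infty$. ∎

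For rules 60, 90 and 102, $V_{2^j}=3^j$. Doubling the scale is thus asymptotically equivalent to tripling $\bar\varepsilon$, and the correlation is lost at a scale of order $\bar\varepsilon^{\,-\log2/\log3}$. For rule 150, whose fractal has dimension $\log_2(1+\sqrt5)$ [14], the factor 3 becomes $1+\sqrt5$.

For a constant table, $\Gamma(s)=(1-2\varepsilon)^{V_s}$ exactly. That formula and its exponent are familiar from the triangular plaquette model [15, 16]. Theorem 2 shows that every other direction has the same scaling function, with the table entering only through its mean.

## 4 Summary and discussion

We have proved that the instability found in [8] leads to an exponentially ergodic phase along every strictly positive direction. Near the deterministic rule there is no further critical point along such a direction, and no block projection reveals large-scale memory. Compared with [5, 6], no algebraic condition is placed on the noise. Those results, on the other hand, do not require weak noise, and they apply in higher dimensions as well.

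Positivity cannot simply be dropped from Theorem 1. Rule 150 with no errors on $000$ and $111$ has two absorbing states and is not ergodic. Theorem 2(b) shows that, from a random initial state, even such noise destroys the fractal correlation at the same scale.

The threshold $\varepsilon_0$ depends on $\kappa$, so we have not shown that all positive tables in a fixed neighborhood of the deterministic rule are ergodic. We also do not claim that the time $T$ is optimal, since it is longer than the crossover scale. The other conclusion of [8], concerning directed percolation, is not settled by these results.
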